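\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Asymptotics of higher Pythagoras numbers]{The exact asymptotics of higher Pythagoras numbers in a fixed number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge4$ be even. If a real polynomial in $n$ variables is a sum of $d$-th powers of polynomials of degree at most $k$, how many addends can it require? Carath\'eodory's theorem bounds this number by the ambient dimension $\binom{n+dk}{n}$. We prove that for every fixed $n\ge2$ and $d$, the worst case is asymptotically equal to this bound as $k\to\infty$, with relative error $\mathcal O(k^{-n/(2n+1)})$. In contrast, sums of squares never need more than the order of the square root of the dimension, and signed sums of $d$-th powers need only boundedly many addends. The proof degenerates the space of polynomials into many blocks which share three coefficients. Each block contributes almost its full dimension, because the $d$-th powers of a curve of extremal polynomials satisfy very few linear equations.
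\end{abstract}

\maketitle

\section{Introduction}

The $d$-th Pythagoras number of a ring is the least $m$ such that every sum of $d$-th powers is a sum of $m$ of them. For polynomial rings, it is natural to refine this invariant by the degree. Let $X=(X_1,\ldots,X_n)$, let $d$ be even, and consider decompositions
\begin{equation}\label{eq:decomp}
 f=\sum_{i=1}^m p_i^d,\qquad p_1,\ldots,p_m\in\R[X]_{\le k}.
\end{equation}
The smallest possible $m$ is the \emph{length} of $f$. We write $\py_d(n,k)$ for the largest length of a polynomial that has such a decomposition. By homogenization, this is also the $d$-th Pythagoras number of forms of degree $dk$ in $n+1$ variables. Put $N(k):=\binom{n+k}{n}$. Carath\'eodory's theorem gives
\begin{equation}\label{eq:cara}
 \py_d(n,k)\le N(dk).
\end{equation}

For squares, this bound is far from the truth. Choi, Lam and Reznick \cite{CLR} used Gram matrices to show $\py_2(n,k)\le\sqrt{2N(2k)}$; see Scheiderer \cite{Sch} for lower bounds. It is even further from the truth if signs are allowed in \eqref{eq:decomp}. Then $2d^n$ addends suffice for every $k$, by results of Fr\"oberg, Ottaviani and Shapiro \cite{FOS} and of Blekherman and Teitler \cite{BT}.

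For $d\ge4$, the problem of computing Pythagoras numbers of polynomials goes back to Choi, Dai, Lam and Reznick \cite[Problem 8]{CDLR}. Counting parameters only gives $\py_d(n,k)\ge N(dk)/N(k)$, which stays bounded as $k\to\infty$. Kowalczyk and Vill \cite{KV} studied the numbers $\py_d(n,k)$ and showed that they are unbounded in $k$ if $n\ge2$. Their construction at least doubles the degree for each new addend, so it yields a lower bound of order $\log k$. Kowalczyk \cite{Kow} recently proved unboundedness for $n=1$ as well.

A second line of work concerns $k=1$. By a duality developed in Reznick's memoir \cite{Rez92}, this case amounts to counting atoms in the truncated moment problem. Here, di Dio and Kummer \cite{DK} showed that \eqref{eq:cara} is asymptotically sharp when the \emph{number of variables} tends to infinity. The present paper fixes the number of variables and determines the asymptotics of $\py_d(n,k)$ in the degree, including the leading constant.

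\subsection{Overview of contributions and main results}

\begin{theorem}[Cf.\ Theorem \ref{thm:explicit}]\label{thm:main}
Let $n\ge2$ and let $d\ge4$ be even. There is a constant $C=C(n,d)$ such that, for all $k\ge1$,
\[
 \left(1-Ck^{-n/(2n+1)}\right)\binom{n+dk}{n}\ \le\ \py_d(n,k)\ \le\ \binom{n+dk}{n}.
\]
In particular, $\py_d(n,k)\sim(dk)^n/n!$ as $k\to\infty$.
\end{theorem}

For example, a sum of fourth powers of ternary forms of degree $k$ can require $(8-o(1))k^2$ addends, and the constant $8$ is optimal. The next two statements have the same hypotheses and are proved in Section \ref{sec:appl}.

\begin{corollary}\label{cor:typical}
There is a nonempty Euclidean open subset of $\R[X]_{\le dk}$ consisting of sums of $d$-th powers of length $(1-o(1))N(dk)$. There is also a sum of $d$-th powers of integer polynomials of degree at most $k$ which needs $(1-o(1))N(dk)$ addends in $K[X]$, for every formally real field $K$.
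\end{corollary}

\begin{corollary}\label{cor:faces}
The cone of sums of $d$-th powers in $\R[X]_{\le dk}$ has a proper face of dimension $(1-o(1))N(dk)$.
\end{corollary}

\subsection{Relevance of results}
Theorem \ref{thm:main} closes the gap between the lower and upper bounds of \cite{KV} up to a factor $1+o(1)$. It shows that, in the worst case, higher powers of polynomials can hardly be compressed better than arbitrary vectors in a space of the same dimension. Our method needs two variables, and we make no claim about the leading constant for $n=1$. We also do not claim that the error term is optimal.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notation}
Throughout, $n\ge2$ and the even integer $d\ge4$ are fixed. We use a second set of variables $Y=(Y_1,\ldots,Y_n)$. The set of exponents occurring in a polynomial $h$ is $\supp h$. The dual of a vector space $U$ is $U^\vee$. We call a nonempty set $Z\subseteq U$ \emph{homogeneous} if it is closed under multiplication by real scalars.

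\subsection{Carath\'eodory numbers of spaces of forms}

\begin{defi}
Let $\F$ be a linear space of $d$-forms on a finite-dimensional real vector space $U$, and let $Z\subseteq U$ be homogeneous. We denote by $\car(\F,Z)$ the least $m$ such that every finite sum of evaluations at points of $Z$, viewed in $\F^\vee$, is a sum of $m$ such evaluations. We abbreviate $\car(\F):=\car(\F,U)$.
\end{defi}

Nonnegative weights can be absorbed into the points. Hence $\car(\F,Z)\le\dim\F|_Z$ by Carath\'eodory's theorem. By definition,
\begin{equation}\label{eq:H}
 \py_d(n,k)=\car(\mathcal H),\qquad
 \mathcal H:=\{p\mapsto L(p^d)\mid L\in\R[X]_{\le dk}^\vee\},
\end{equation}
where $\mathcal H$ is a space of forms on $\R[X]_{\le k}$.

If $f\in\F$ is nonnegative on $Z$, we may pass from $Z$ to $Z\cap\{f=0\}$. A set obtained from $Z$ by finitely many such steps is called a \emph{reduction} of $Z$, after the facial reduction of Borwein and Wolkowicz \cite{BW}. At each step, $f$ only has to be nonnegative on the current set. The next lemma is a version of \cite[Theorem 18]{DS}.

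\begin{lemma}\label{lem:face}
If $Z'$ is a reduction of $Z$, then $\car(\F,Z')\le\car(\F,Z)$. If $Z'$ is a finite union of lines, then $\car(\F,Z')=\dim\F|_{Z'}$.
\end{lemma}
\begin{proof}
Let $f\ge0$ on $Z$. A sum of evaluations at points of $Z\cap\{f=0\}$ annihilates $f$. Hence any other representation of it by points of $Z$ uses only zeros of $f$. This proves the first claim.

For the second, choose one nonzero point on each line. Their evaluations span a space of dimension $r=\dim\F|_{Z'}$, and their positive combinations form an open subset of it. This subset is not covered by the finitely many subspaces spanned by fewer than $r$ of the evaluations.
\end{proof}

The following lemma is the usual Newton polytope argument, cf.\ \cite{Rez78}.

\begin{lemma}\label{lem:newton}
Let $x\mapsto h_x$ be a linear map from $U$ to polynomials in $n$ variables, such that all coefficients of $h_x^d$ belong to $\F$. Let $S\subseteq\N_0^n$ be finite with $S=\conv(S)\cap\N_0^n$. Then $\{x\in Z\mid\supp h_x\subseteq S\}$ is a reduction of $Z$.
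\end{lemma}
\begin{proof}
Let $T\supseteq S$ be a finite set containing $\supp h_x$ for all $x\in Z$. If $T\ne S$, then $\conv(T)$ has a vertex $\mu\notin S$. On $Z$, the coefficient of $h_x^d$ at $d\mu$ is the $d$-th power of the coefficient of $h_x$ at $\mu$. So one reduction step removes $\mu$ from $T$. Now iterate.
\end{proof}

\subsection{Degenerations}

\begin{lemma}\label{lem:limit}
Let $\F$ and $\G$ be spaces of $d$-forms on $U$ and $U'$, and let $T_\eta\colon U'\to U$ be linear isomorphisms, for $\eta>0$. Assume that $\G$ contains a positive definite form and that every $g\in\G$ is a limit $\lim_{\eta\to0}f_\eta\circ T_\eta$ with $f_\eta\in\F$. Then $\car(\G)\le\car(\F)$.
\end{lemma}
\begin{proof}
Let $m=\car(\F)$ and $x_1,\ldots,x_r\in U'$. For each $\eta$, there are $y_1(\eta),\ldots,y_m(\eta)\in U'$ with
\[
 \sum_{i=1}^r f(T_\eta x_i)=\sum_{i=1}^m f(T_\eta y_i(\eta))\qquad(f\in\F).
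\]
Choose $f_\eta$ such that $f_\eta\circ T_\eta$ converges to a positive definite form. Then $f_\eta(T_\eta y)\ge\varepsilon\|y\|^d$ for some $\varepsilon>0$ and all small $\eta$. Thus the $y_i(\eta)$ stay bounded, and along a subsequence they converge to points $y_i$. Passing to the limit gives $\sum_i g(x_i)=\sum_i g(y_i)$ for all $g\in\G$.
\end{proof}

\section{Basic construction of long power sums}\label{sec:construction}

\subsection{Overview of ideas and techniques}

By Lemma \ref{lem:face}, we would like to confine the addends to finitely many lines whose $d$-th powers span almost everything. We achieve this after a degeneration, by combining two ideas.

\subsubsection*{First idea: extremal polynomials}
Prescribe a few leading coefficients of $p$, and choose the others so as to minimize a positive functional $\Lambda(p^d)$. For $d=2$, the minimizer depends linearly on the prescribed data. For $d\ge4$, the dependence is so nonlinear that the $d$-th powers along a single curve of minimizers span almost the whole space. However, the minimal value is not a polynomial in the data, so we cannot simply subtract it to obtain a reduction step.

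\subsubsection*{Second idea: sharing the cost}
With enough auxiliary variables, the prescribed data can be confined to any finite set of \emph{labels}, and any function of the label can be subtracted. For a single polynomial, this costs more than it gains. We therefore degenerate $\R[X]_{\le k}$ into many blocks which share their leading coefficients, so that the cost is paid only once. Each block is given two minimizers per label, and the blocks choose between them independently.

\medskip
To set this up, fix an integer $e\ge4$. Let $W\subseteq\R[Y]$ be spanned by all monomials of degree at most $e-1$ except $Y_1^{e-1}$, and put
\[
 g(\beta,\gamma,u):=\beta\,Y_1^{e-1}Y_2+\gamma\,Y_1^{e-2}Y_2^2+u\,Y_1^{e-1}.
\]
Call $\Lambda\in\R[Y]_{\le de}^\vee$ \emph{positive} if $\Lambda(h^2)>0$ for all nonzero $h\in\R[Y]_{\le de/2}$. The positive functionals form a nonempty Euclidean open set.

If $\Lambda$ is positive, then $p\mapsto\Lambda(p^d)$ is a positive definite form on $\R[Y]_{\le e}$. It is strictly convex, because its second derivative at $p\ne0$ in direction $q\ne0$ is $d(d-1)\Lambda((p^{d/2-1}q)^2)>0$. So it has a unique minimizer on the affine space $g(\beta,\gamma,u)+W$. We denote this \emph{extremal polynomial} and its value by
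\begin{equation}\label{eq:extremal}
 \pi(\beta,\gamma,u)\in g(\beta,\gamma,u)+W,\qquad
 E(\beta,\gamma,u):=\Lambda\big(\pi(\beta,\gamma,u)^d\big).
\end{equation}
The map $\pi$ is homogeneous of degree one. It is continuous, since the minimizers are unique and locally bounded.

\subsection{Degeneration into blocks}

For integers $R,M\ge1$, consider the vector space with coordinates
\[
 \alpha,\beta,\gamma\in\R,\qquad w_1,\ldots,w_R\in\R,\qquad
 (u_i,q_i)\in\R\times W\quad(i=1,\ldots,M).
\]
Write $p_i:=g(\beta,\gamma,u_i)+q_i$. Let $\F_{R,M}$ be the span of the following $d$-forms:
\begin{enumerate}[(i)]
 \item all $d$-forms in $(\alpha,\beta,w_l)$ and all $d$-forms in $(\beta,\gamma,w_l)$, for $l\le R$;
 \item all $d$-forms in $(\alpha,\beta,u_i)$, for $i\le M$;
 \item all coefficients of $p_i^d$, for $i\le M$.
\end{enumerate}

\begin{prop}\label{prop:model}
Let $m=\lfloor k/(e+n)\rfloor$ and assume $R+M=m^n$. Then $\py_d(n,k)\ge\car(\F_{R,M})$.
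\end{prop}
\begin{proof}
Put $P_j:=\prod_{a=0}^{m-1}(X_j-a)$, and let $J$ be the ideal generated by the entries of $P=(P_1,\ldots,P_n)$. It is the vanishing ideal of the grid $\Gamma=\{0,\ldots,m-1\}^n$. The products
\begin{equation}\label{eq:basis}
 P^\nu X^\mu\qquad(\nu\in\N_0^n,\ \mu\in\Gamma)
\end{equation}
have the leading forms $X^{m\nu+\mu}$, which run exactly once through all monomials. Hence they form a basis of $\R[X]$, and the degree of a linear combination is the largest degree of a basis element occurring in it. Those with $|\nu|\ge e$ span $J^e$.

\smallskip
\textbf{Step 1: Zooming in at the grid points.}
This step is a deformation to the normal cone of $\Gamma$, written in coordinates. At each $z\in\Gamma$, the map $Y=P(X)$ is a local analytic coordinate system. Let $p^{[z]}\in\R[[Y]]$ be the Taylor series of $p$ in these coordinates. By the Chinese remainder theorem, truncating the series gives an isomorphism
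\[
 \R[X]/J^e\cong(\R[Y]_{\le e-1})^\Gamma.
\]
The basis elements \eqref{eq:basis} with $|\nu|<e$ have degree at most $m(e+n)\le k$. So $\R[X]_{\le k}$ maps onto this quotient. Let $\sigma$ be a linear right inverse, and let $V_0=J^e\cap\R[X]_{\le k}$ be the kernel. For $b\in V_0$, let $b_z$ be the homogeneous part of degree $e$ of $b^{[z]}$. Define isomorphisms
\begin{align*}
 T_\eta\colon V_0\oplus(\R[Y]_{\le e-1})^\Gamma&\to\R[X]_{\le k},\\
 (b,(h_z)_z)&\mapsto b+\sigma\big((\eta^eh_z(Y/\eta))_z\big).
\end{align*}
The second summand is $\mathcal O(\eta)$. Thus $p=T_\eta(b,(h_z)_z)$ satisfies, coefficientwise as $\eta\to0$,
\[
 p\to b,\qquad \eta^{-e}p^{[z]}(\eta Y)\to b_z+h_z.
\]
Let $\G$ be spanned by the coefficients of $b^d$ and of all $(b_z+h_z)^d$. Each coefficient of $\eta^{-de}(p^d)^{[z]}(\eta Y)$ is a linear functional of $p^d$, so every element of $\G$ is a limit of elements of $\mathcal H\circ T_\eta$. Integrating $b^d$ and all $(b_z+h_z)^d$ over a cube and adding up gives a positive definite form in $\G$. By \eqref{eq:H} and Lemma \ref{lem:limit}, $\py_d(n,k)\ge\car(\G)$.

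\smallskip
\textbf{Step 2: A common leading form.}
By Lemma \ref{lem:newton}, we may reduce to $\deg b\le me$. In view of the basis \eqref{eq:basis}, this means $b=B(P)$ for an arbitrary form $B\in\R[Y]$ of degree $e$. Then $b_z=B$ for all $z$.

Next, select $R$ points $z\in\Gamma$. For each of them, apply Lemma \ref{lem:newton} to $B+h_z$ and the exponents of the four monomials
\[
 Y_1^e,\quad Y_1^{e-1}Y_2,\quad Y_1^{e-2}Y_2^2,\quad Y_1^{e-1}.
\]
These exponents are all the lattice points of their convex hull. The resulting reduction is a linear space, with exactly the coordinates listed before the proposition. On it, the polynomials $B+h_z$ are
\begin{equation}\label{eq:blocks}
 \alpha Y_1^e+g(\beta,\gamma,w_l)\quad(l\le R),\qquad
 \alpha Y_1^e+p_i\quad(i\le M).
\end{equation}
If $\G'$ is the restriction of $\G$ to this space, then $\car(\G)\ge\car(\G')$ by Lemma \ref{lem:face}.

\smallskip
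\textbf{Step 3: Splitting off a corner.}
Replace $\alpha$ by $\eta\alpha$. Each polynomial in \eqref{eq:blocks} then has the shape $h=\eta\alpha Y_1^e+g(\beta,\gamma,u)+q$ with $q\in W$. Elements of $W$ have degree at most $e-2$ in $Y_1$. Therefore, as $\eta\to0$,
\begin{align*}
 h^d&\to(g(\beta,\gamma,u)+q)^d,\\
 \eta^{d(e-1)}h^d(Y_1/\eta,Y_2,\ldots,Y_n)&\to Y_1^{d(e-1)}(\alpha Y_1+\beta Y_2+u)^d.
\end{align*}
The coefficients of the second limit span all $d$-forms in $(\alpha,\beta,u)$. If $q=0$, the coefficients of the first limit span all $d$-forms in $(\beta,\gamma,u)$, because the three exponents of $g$ are affinely independent. So all the generators (i)--(iii) arise as limits. The form
\[
 \alpha^d+\beta^d+\gamma^d+\sum_l w_l^d+\sum_i\int_{[0,1]^n}p_i^d
\]
lies in $\F_{R,M}$ and is positive definite. Lemma \ref{lem:limit} gives $\car(\G')\ge\car(\F_{R,M})$.
\end{proof}

\subsection{Labels}

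Let $Q$ be a quadratic form in one of the triples $(x_1,x_2,x_3)$ of variables listed in (i) or (ii). The equation $Q=0$ can be imposed by one reduction step, using the nonnegative form
\begin{equation}\label{eq:quadric}
 Q^2\cdot(x_1^2+x_2^2+x_3^2)^{d/2-2}\in\F_{R,M}.
\end{equation}

\begin{lemma}\label{lem:labels}
Let $\gamma_1<\dots<\gamma_D$ and $\alpha_1,\ldots,\alpha_D$ be real numbers, and let $R=(d+1)D$. With respect to $\F_{R,M}$, the whole space has a reduction $Z=Z_0\times(\R\times W)^M$ with the following properties.
\begin{enumerate}[(a)]
 \item $Z_0$ is a finite union of lines in the coordinates $(\alpha,\beta,\gamma,w_1,\ldots,w_R)$.
 \item Every nonzero point of $Z_0$ has $\beta\ne0$ and $(\gamma,\alpha)=\beta\cdot(\gamma_j,\alpha_j)$ for a unique $j$, called its \emph{label}. Every label $j\in\{1,\ldots,D\}$ occurs.
 \item For every $h\in\R^D$, some form in $\F_{R,M}$ equals $h_j\beta^d$ at the points of $Z$ with label $j$, for all $j$, and vanishes where $\beta=0$.
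\end{enumerate}
\end{lemma}
\begin{proof}
Using \eqref{eq:quadric}, impose the equations
\[
 w_j^2=(\gamma-\gamma_j\beta)(\gamma-\gamma_{j+1}\beta)\quad(j<D),\qquad
 w_D^2=(\gamma-\gamma_1\beta)(\gamma_D\beta-\gamma).
\]
If $\beta=0$, they force $\gamma=w_1=\dots=w_D=0$. If $\beta\ne0$, they have a real solution exactly when $\gamma/\beta=\gamma_j$ for some $j$, and they determine $w_1,\ldots,w_D$ up to signs. We call this $j$ the label.

Rename the remaining $dD$ auxiliary variables $v_{a,l}$, with $1\le a\le d$ and $1\le l\le D$. For each $a$, the $D$ functions $c\mapsto(\gamma_j-c)^{-a}$ are linearly independent. So there are real numbers $c_{a,l}\notin\{\gamma_1,\ldots,\gamma_D\}$ such that the matrix $((\gamma_j-c_{a,l})^{-a})_{j,l}$ is invertible. Impose
\[
 v_{a,l}\,(\gamma-c_{a,l}\beta)=\beta^2.
\]
At points with label $j$, this says $v_{a,l}=\beta/(\gamma_j-c_{a,l})$. Hence, for each $h\in\R^D$, there is a linear combination $H_{a,h}$ of $v_{a,1}^a,\ldots,v_{a,D}^a$ which equals $h_j\beta^a$ at all points with label $j$. The form $\beta^{d-1}H_{1,h}$ belongs to $\F_{R,M}$ and proves (c).

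So far, the $v_{a,l}$ are unconstrained where $\beta=0$. For $h_j=(\gamma_j-c_{a,l})^{-d}$, the form $v_{a,l}^d-\beta^{d-1}H_{1,h}$ vanishes at all labelled points and equals $v_{a,l}^d$ where $\beta=0$. Reducing by these forms, we achieve that $\beta=0$ implies $v_{a,l}=0$ for all $a,l$.

Finally, let $h^{(a)}_j:=(-\alpha_j)^a$ and consider
\[
 \alpha^d+\sum_{a=1}^d\binom da\alpha^{d-a}H_{a,h^{(a)}}\in\F_{R,M}.
\]
This form equals $(\alpha-\alpha_j\beta)^d$ at points with label $j$, and it equals $\alpha^d$ where $\beta=0$. Reducing by it gives (a) and (b).
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:criterion}
Let $e\ge4$, $D\ge1$ and $m=\lfloor k/(e+n)\rfloor$, with $m^n>(d+1)D$. Assume that, for some positive $\Lambda$,
\begin{equation}\label{eq:requirement}
 \dim\big\langle\,\pi(0,\tau,1)^d\mid\tau\in\R\,\big\rangle>D.
\end{equation}
Then $\py_d(n,k)\ge\big(m^n-(d+1)D\big)\cdot D$.
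\end{theorem}
\begin{proof}
By \eqref{eq:requirement}, there are $\tau_1<\dots<\tau_D$ such that the polynomials $\pi(0,\tau_j,1)^d$ are linearly independent modulo $\pi(0,1,0)^d$. For $t>0$, put $\gamma_j:=t\tau_j$ and
\[
 \Delta_j:=\pi(1,\gamma_j,t)^d-\pi(1,\gamma_j,0)^d.
\]
Since $\pi$ is homogeneous and continuous,
\[
 \lim_{t\to\infty}t^{-d}\Delta_j=\pi(0,\tau_j,1)^d-\tau_j^d\,\pi(0,1,0)^d.
\]
We can thus fix $t$ so large that $\Delta_1,\ldots,\Delta_D$ are linearly independent. Define
\[
 \alpha_j:=E(1,\gamma_j,t)-E(1,\gamma_j,0).
\]

Let $R=(d+1)D$ and $M=m^n-R$, and let $Z$ be the reduction from Lemma \ref{lem:labels}. Let $F_0\in\F_{R,M}$ be the form given by part (c) of that lemma for $h_j=E(1,\gamma_j,0)$. By \eqref{eq:quadric}, we can further impose $u_i(u_i-t\beta)=0$ for all $i\le M$. On the resulting set, consider the forms
\[
 F_i:=\Lambda(p_i^d)-F_0-t^{-1}u_i\,\alpha\,\beta^{d-2}\in\F_{R,M}\qquad(i=1,\ldots,M).
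\]
Where $\beta=0$, all coordinates except $q_1,\ldots,q_M$ vanish. There $F_i=\Lambda(q_i^d)\ge0$, with equality only for $q_i=0$. Where $\beta\ne0$, we may scale to $\beta=1$. If the label is $j$, then $\alpha=\alpha_j$ and $u_i\in\{0,t\}$. By the choice of $\alpha_j$, in both cases
\[
 F_i=\Lambda(p_i^d)-E(1,\gamma_j,u_i)\ge0,
\]
with equality exactly for $p_i=\pi(1,\gamma_j,u_i)$.

Hence we may reduce by $F_1,\ldots,F_M$. The result $Z'$ is a finite union of lines. Its points with $\beta=1$ are obtained by choosing a point of $Z_0$ with $\beta=1$ and, independently for each $i$, a value $u_i\in\{0,t\}$.

For $i\le M$ and $j\le D$, take two such points with label $j$ which differ only in $(u_i,q_i)$, and subtract their evaluations. On the coefficients of $p_i^d$, this difference gives the coefficients of $\pm\Delta_j$. On the coefficients of $p_{i'}^d$ with $i'\ne i$, it vanishes. So these $MD$ differences are linearly independent in $\F_{R,M}^\vee$. By Proposition \ref{prop:model} and Lemma \ref{lem:face},
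\[
 \py_d(n,k)\ge\car(\F_{R,M})\ge\dim\F_{R,M}|_{Z'}\ge MD.\qedhere
\]
\end{proof}

\section{Verification of the requirement}\label{sec:requirement}

We now show that \eqref{eq:requirement} holds with $D$ close to $N(de)$. The polynomials $\pi(0,\tau,1)$ lie in the space
\[
 U:=\langle Y_1^{e-2}Y_2^2,\ Y_1^{e-1}\rangle\oplus W.
\]
As minimizers, they satisfy the equations
\begin{equation}\label{eq:critical}
 \Lambda(p^{d-1}q)=0\qquad(q\in W).
\end{equation}

\subsection{The curve of extremal polynomials}

\begin{lemma}\label{lem:curve}
There is a positive $\Lambda$ with the following property. If $\delta\in\R[Y]_{\le de}^\vee$ annihilates $\pi(0,\tau,1)^d$ for all $\tau\in\R$, then there is a linear map $A\colon U\to W$ with
\begin{equation}\label{eq:A}
 \delta(p^d)=\Lambda(p^{d-1}\cdot Ap)\qquad(p\in U).
\end{equation}
\end{lemma}
\begin{proof}
Work over $\C$ and consider the map
\[
 \Phi\colon(U_\C\setminus\{0\})\times\C[Y]_{\le de}^\vee\to W_\C^\vee,\qquad
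 \Phi(p,\Lambda)=\big(q\mapsto\Lambda(p^{d-1}q)\big).
\]
For fixed $p\ne0$, multiplication by $p^{d-1}$ is injective, so $\Phi(p,\cdot)$ is a surjective linear map. Hence $\Phi$ is a submersion. Apply generic smoothness \cite[III, Corollary 10.7]{Har} to the projection of $\Phi^{-1}(0)$ onto the second factor. It shows that $0$ is a regular value of $\Phi(\cdot,\Lambda)$ for all $\Lambda$ outside a proper Zariski closed set. The positive real functionals are Zariski dense, so we can fix such a $\Lambda$ that is positive.

Let $\omega_1,\ldots,\omega_r$ be a basis of $W$. The $r$ forms $\Lambda(p^{d-1}\omega_i)$ cut out a smooth complete intersection curve $\mathcal C$ in $\mathbb P(U_\C)=\mathbb P^{r+1}$. Such a curve is connected \cite[III, Exercise 5.5]{Har}, and therefore irreducible. The ideal generated by the $r$ forms is unmixed and generically reduced. So it is the full homogeneous ideal of $\mathcal C$.

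By \eqref{eq:critical}, the polynomials $\pi(0,\tau,1)$ give infinitely many distinct points of $\mathcal C$. These points are Zariski dense in $\mathcal C$. Thus the $d$-form $\delta(p^d)$ lies in the ideal, that is,
\[
 \delta(p^d)=\sum_{i=1}^r\ell_i(p)\,\Lambda(p^{d-1}\omega_i)
\]
with linear forms $\ell_i$. Taking real parts, we may assume that the $\ell_i$ are real. Put $Ap:=\sum_i\ell_i(p)\omega_i$.
\end{proof}

\subsection{Linear equations for the powers}

The left side of \eqref{eq:A} respects all multiplicative relations between polynomials. We show that this forces $A$ to be a first order differential operator. The argument is in the spirit of Donagi's recovery of the polynomial structure in the generic Torelli theorem \cite{Don}.

\begin{prop}\label{prop:span}
For $\Lambda$ as in Lemma \ref{lem:curve},
\[
 \dim\big\langle\,\pi(0,\tau,1)^d\mid\tau\in\R\,\big\rangle\ \ge\ N(d(e-2))-(n+1)N(3).
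\]
\end{prop}
\begin{proof}
Let $\delta$ annihilate this span, and let $A$ satisfy \eqref{eq:A}. Polarizing \eqref{eq:A} on $W$ gives
\[
 d\cdot\delta(q_1\cdots q_d)=\sum_{i=1}^d\Lambda\Big(Aq_i\cdot\prod_{l\ne i}q_l\Big)\qquad(q_1,\ldots,q_d\in W).
\]
Suppose that $q_1q_2=q_1'q_2'$, with all four factors in $W$, and put
\[
 \rho:=q_2\,Aq_1+q_1\,Aq_2-q_2'\,Aq_1'-q_1'\,Aq_2'.
\]
Subtracting the polarized identities for the two factorizations yields $\Lambda(\rho\,q_3\cdots q_d)=0$ for all $q_3,\ldots,q_d\in W$. Since $d\ge4$ and $1\in W$, we obtain $\Lambda(\rho\,q_3q_4)=0$ for all $q_3,q_4\in W$. But $\rho$ is itself a linear combination of such products $q_3q_4$, so $\Lambda(\rho^2)=0$. As $\deg\rho\le2e\le de/2$, positivity gives $\rho=0$.

Apply this to the relations $Y^\mu\cdot Y_j=(Y^\mu Y_j)\cdot1$ with $|\mu|\le e-3$. With $a_0:=A(1)$ and $a_j:=A(Y_j)-Y_ja_0$, we get
\[
 A(Y^\mu Y_j)=Y_j\,A(Y^\mu)+a_jY^\mu.
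\]
By induction on the degree, it follows that
\begin{equation}\label{eq:operator}
 Aq=a_0q+\sum_{j=1}^na_j\,\partial_jq\qquad(q\in\R[Y]_{\le e-2}).
\end{equation}
In particular, for $i\in\{e-3,e-2\}$, the polynomial $A(Y_j^i)=Y_j^{i-1}(a_0Y_j+ia_j)$ lies in $W$ and thus has degree at most $e-1$. So $a_0Y_j+ia_j$ has degree at most $3$ for two different values of $i$. Hence all of $a_0,\ldots,a_n$ have degree at most $3$.

The $d$-th powers of elements of $\R[Y]_{\le e-2}$ span $\R[Y]_{\le d(e-2)}$. By \eqref{eq:A} and \eqref{eq:operator}, the restrictions of all annihilating functionals $\delta$ to this subspace therefore form a space of dimension at most $(n+1)N(3)$. The annihilator itself has dimension at most $(n+1)N(3)+N(de)-N(d(e-2))$, which proves the claim.
\end{proof}

Combining Proposition \ref{prop:span} with Theorem \ref{thm:criterion} gives the explicit form of our result.

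\begin{theorem}\label{thm:explicit}
Let $n\ge2$, let $d\ge4$ be even, and let $e\ge4$ be such that
\[
 D:=N(d(e-2))-(n+1)N(3)-1
\]
is positive. Then, for all $k\ge1$,
\[
 \py_d(n,k)\ \ge\ \left(\left\lfloor\frac{k}{e+n}\right\rfloor^n-(d+1)D\right)\cdot D.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is \eqref{eq:cara}. For the lower bound, we may assume that $k$ is large. Take $e=\lfloor k^{n/(2n+1)}\rfloor$ and $m=\lfloor k/(e+n)\rfloor$. Since $e^2\le k$,
\[
 D=\frac{(de)^n}{n!}\big(1+\mathcal O(1/e)\big),\qquad
 m^n=\frac{k^n}{e^n}\big(1+\mathcal O(1/e)\big).
\]
Moreover, $D/m^n=\mathcal O(e^{2n}/k^n)=\mathcal O(1/e)$. Theorem \ref{thm:explicit} now gives
\[
 \py_d(n,k)\ge\frac{(dk)^n}{n!}\big(1-\mathcal O(1/e)\big).
\]
Since $N(dk)=\frac{(dk)^n}{n!}(1+\mathcal O(1/k))$, the claim follows.
\end{proof}

\section{Applications}\label{sec:appl}

Let $\Sigma\subseteq\R[X]_{\le dk}$ be the convex cone of sums of $d$-th powers. The addends in \eqref{eq:decomp} satisfy $|p_i|\le f^{1/d}$ pointwise, so they stay bounded when $f$ does. Hence, for every $m$, the sums of at most $m$ powers form a closed set. In particular, $\Sigma$ is closed. It is also full-dimensional, because the $d$-th powers span $\R[X]_{\le dk}$.

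\subsection{Typical and integral power sums}

\begin{proof}[Proof of Corollary \ref{cor:typical}]
The polynomials of length exactly $\py_d(n,k)$ form a nonempty, relatively open subset of $\Sigma$. This subset meets the interior of $\Sigma$, so the first claim follows from Theorem \ref{thm:main}.

For the second claim, take a polynomial of maximal length, approximate its addends by rational polynomials and clear denominators. This gives a sum $f$ of $d$-th powers of integer polynomials whose length over $\R$ is $\py_d(n,k)$. Suppose that $f$ had a shorter decomposition over a formally real field $K$. Leading forms of even powers cannot cancel over $K$, so the addends would have degree at most $k$. Passing to a real closure of $K$ and applying Tarski's transfer principle would give a shorter decomposition over $\R$, a contradiction.
\end{proof}

\subsection{Large faces}

\begin{proof}[Proof of Corollary \ref{cor:faces}]
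Let $f\in\Sigma$ have maximal length, and let $c\ge0$ be the largest constant with $f-c\in\Sigma$. Then $f-c$ lies on the boundary of $\Sigma$, and thus in a proper face. Since $c$ is a $d$-th power, $f-c$ has length at least $\py_d(n,k)-1$. All powers in a decomposition of $f-c$ lie in this face. By Carath\'eodory's theorem, the face has dimension at least $\py_d(n,k)-1$, and Theorem \ref{thm:main} concludes the proof.
\end{proof}

\end{document}
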